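\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[height=22.5cm,width=15.5cm]{geometry}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{mthm}{Theorem}
\newtheorem{mprop}[mthm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem*{ex}{Example}

\newcommand{\C}{\mathbb{C}}
\newcommand{\lie}[1]{\mathfrak{#1}}
\newcommand{\wt}[1]{\widetilde{#1}}
\newcommand{\wh}[1]{\widehat{#1}}
\newcommand{\ol}[1]{\overline{#1}}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Irr}{Irr}
\DeclareMathOperator{\gen}{gen}

\title{Moment fibers of coisotropic Hamiltonian varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

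\begin{abstract}
We consider a Hamiltonian action of a connected complex reductive group on a smooth symplectic variety $X$. We prove that if the general fiber of the moment map is isotropic, then every fiber is, and that this happens exactly when the level sets of the moment map of a Borel subgroup over its characters are Lagrangian. For hyperspherical $X$ this proves the Lagrangian conjecture of Finkelberg, Ginzburg and Travkin. The variety need not be affine or graded, and the result has a version for arbitrary corank which extends Vinberg's theorem on complexity and modality.
\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a connected complex reductive group and let $B=TU$ be a Borel subgroup with maximal torus $T$ and unipotent radical $U$. Let $X$ be a \emph{Hamiltonian $G$--variety}, that is, a smooth irreducible algebraic $G$--variety of dimension $2n$ with an invariant algebraic symplectic form $\omega$ and an equivariant moment map $\mu\colon X\to\lie{g}^*\cong\lie{g}$. The level sets of the moment map of $B$ over the characters of $\lie{b}$ are the subvarieties
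\[
\Lambda_\lambda:=\mu^{-1}(\lambda+\lie{u}),\qquad\lambda\in\lie{t}.
\]
One calls $X$ \emph{coisotropic}, or multiplicity-free, if its general $G$--orbit is coisotropic. This means that the fibers of $\mu$ are isotropic in some non-empty open subset of $X$, or equivalently that the field $\C(X)^G$ is Poisson commutative.

A cotangent bundle $X=T^*Y$ is coisotropic precisely when $Y$ is spherical (\cite{Kn90}, \cite{Vi01}), and $\Lambda_0$ is the union of the conormal bundles of the $B$--orbits in $Y$. The theorem of Brion and Vinberg that a spherical variety has finitely many $B$--orbits (\cite{Br}, \cite{Vi86}) therefore says that $\Lambda_0$ is Lagrangian. In the relative Langlands program of \cite{BZSV} these cotangent bundles are replaced by \emph{hyperspherical} varieties, which are affine coisotropic Hamiltonian varieties with a grading and some further properties. Finkelberg, Ginzburg and Travkin conjectured in \cite{FGT} that $\Lambda_0$ is Lagrangian for every hyperspherical variety. They verified this for equivariant slices and for the examples attached to basic classical Lie superalgebras. We are not aware of a general proof in the literature.

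Here we prove the conjecture for all coisotropic Hamiltonian varieties. Our model is a theorem of Miebach and St\"otzel on real reductive groups acting on submanifolds of K\"ahler manifolds (\cite{MS}). They show that if the gradient map has discrete fibers modulo the maximal compact subgroup on some open set, then a minimal parabolic subgroup has an open orbit, and that this in turn forces discreteness everywhere. For complex moment maps the literal analogue is false, since special fibers may meet infinitely many orbits (see Section~\ref{ss:ex}). The property which does propagate is isotropy.

\begin{mthm}\label{T1}
For a Hamiltonian $G$--variety $X$ the conditions below are equivalent.
\begin{enumerate}
\item The variety $X$ is coisotropic.
\item Every fiber of $\mu$ is isotropic.
\item Every non-empty $\Lambda_\lambda$ is Lagrangian.
\item Some non-empty $\Lambda_\lambda$ is Lagrangian.
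\end{enumerate}
\end{mthm}

This is the case $c=0$ of a statement about all Hamiltonian varieties. The \emph{corank} $2c$ of $X$ is the rank of $\omega$ on $\ker d\mu_x$ at a general point $x$.

\begin{mthm}\label{T2}
Let $X$ be a Hamiltonian $G$--variety of dimension $2n$ and corank $2c$.
\begin{enumerate}
\item The form $\omega^{c+1}$ vanishes on every fiber of $\mu$ and on every $\Lambda_\lambda$.
\item Every non-empty $\Lambda_\lambda$ has dimension $n+c$.
\item For every $\xi\in\lie{g}$ we have $\dim\mu^{-1}(\xi)\leq n+c-\frac12\dim G\cdot\xi$ if $\mu^{-1}(\xi)\neq\emptyset$.
\end{enumerate}
\end{mthm}

For $X=T^*Y$ and $\lambda=0$, part (2) is Vinberg's theorem that the modality of the $B$--action on $Y$ equals the complexity of $Y$. In this case bounds as in (3) are studied in \cite{AG}. If $\mu$ is generically finite, then (3) says that $\mu$ is semismall, which is well known for symplectic resolutions (\cite{Ka}).

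We now describe the proof. The idea taken from \cite{MS} is to compare generic and special fibers through a parabolic subgroup, by passing to the product with a flag manifold and shifting the moment map by a parameter which is allowed to vary. In \cite{MS} the flag manifolds are themselves the orbits used for the shift. Here these two roles are separated. Shifting by adjoint orbits shows that $\omega$ has the same rank on a subvariety of $\Lambda_\lambda$ as on the fibers of $\mu$ in its $G$--saturation, while the completeness of $G/B$ lets us pass to the limit in $\lambda$. To reach every point of $X$ by such a limit we need to control the \emph{invariant moment map} $\psi\colon X\to\lie{g}/\!\!/G$ induced by $\mu$.

\begin{mprop}\label{P3}
All irreducible components of all non-empty fibers of $\psi$ have the same dimension.
\end{mprop}

This is due to Knop for cotangent bundles and symplectic representations (\cite{Kn90}, \cite{Kn07}) and to Losev for affine $X$ (\cite{Lo}). Thus for the conjecture of \cite{FGT} alone, Losev's theorem could replace Proposition~\ref{P3}. Our proof of the general case uses neither closed orbits nor slices. It examines the torus action generated by $\psi$ along a single valuation, in the spirit of Knop's work on invariant collective motion (\cite{Kn94}). The same method shows that the corank is constant in smooth families (Theorem~\ref{T:fam}).

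A second conjecture in \cite{FGT} predicts a bijection between the irreducible components of $\Lambda_0$ for dual hyperspherical varieties. We parametrize these components in Section~\ref{ss:comp}, but we do not prove that conjecture. We also leave open whether Proposition~\ref{P3} holds for all varieties with symplectic singularities.

\section{Hamiltonian varieties}

This section fixes the notation, records an elementary lemma on differential forms, and gives two examples which delimit the main theorem.

\subsection{The moment map}

We identify $\lie{g}^*$ with $\lie{g}$ by the trace form $\langle\cdot,\cdot\rangle$ of a faithful representation. The moment map satisfies $d\langle\mu,\xi\rangle=\omega(\xi_X,\cdot)$ for $\xi\in\lie{g}$. Hence $\ker d\mu_x$ is the $\omega$--orthogonal space $(\lie{g}\cdot x)^\perp$, and $d\mu_x$ has rank $\dim G\cdot x$.

Let $W$ be the Weyl group and let $\chi\colon\lie{g}\to\lie{c}:=\lie{g}/\!\!/G=\lie{t}/W$ be the quotient map, so that $\psi=\chi\circ\mu$. Each fiber of $\chi$ consists of finitely many orbits, and
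\begin{equation}\label{e:chi}
\chi^{-1}\bigl(\chi(\lambda)\bigr)=G\cdot(\lambda+\lie{u})\qquad\text{for all }\lambda\in\lie{t}.
\end{equation}

For a $1$--form $\alpha$ define the vector field $v_\alpha$ by $\omega(v_\alpha,\cdot)=\alpha$. The Poisson bivector is $\Pi(\alpha,\beta):=\beta(v_\alpha)$. If $f\in\psi^*\C[\lie{c}]$, then $f$ is $G$--invariant and $v_{df}$ is tangent to the $G$--orbits. Therefore
\begin{equation}\label{e:comm}
\Pi(df,df')=0\qquad\text{for all }f,f'\in\psi^*\C[\lie{c}].
\end{equation}

\subsection{Differential forms on subvarieties}

Subvarieties are locally closed and reduced, and they may be reducible. A regular differential form on a smooth variety \emph{vanishes on} a subvariety $Y$ if its pull-back to the smooth locus of $Y$ is zero. We call $Y\subset X$ isotropic, coisotropic or Lagrangian if its tangent spaces at all smooth points are. By linear algebra,
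\begin{equation}\label{e:dim}
\text{if $\omega^{k+1}$ vanishes on $Y$, then $\dim Y\leq n+k$.}
\end{equation}
The following facts are standard; compare Chapter~1 of \cite{CG}.

\begin{lem}\label{L:forms}
Let $\eta$ be a regular form on a smooth variety and let $Y$ be a subvariety.
\begin{enumerate}
\item If $\eta$ vanishes on $Y$, then $f^*\eta=0$ for every morphism $f\colon S\to\ol{Y}$ with $S$ smooth. In particular, $\eta$ vanishes on all subvarieties of $\ol{Y}$.
\item Suppose that $Y$ is irreducible. Let $h$ be a regular function on $Y$ and let $Y^\circ\subset Y$ be open and dense. If $\eta$ vanishes on the fibers of $h|_{Y^\circ}$, then it vanishes on the fibers of $h$.
\end{enumerate}
\end{lem}

\begin{proof}
For (1) we may take $S$ and $Y$ irreducible. The pull-back of $\eta$ to a resolution $Y'\to\ol{Y}$ is zero. Some smooth subvariety of $S\times_{\ol{Y}}Y'$ dominates $S$, and $f^*\eta$ pulls back to zero on it. Generic smoothness gives $f^*\eta=0$.

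In (2) we may assume by (1) that $h$ is not constant. Let $\pi\colon Y'\to Y$ be a resolution and put $h':=h\circ\pi$. The form $\pi^*\eta\wedge dh'$ is zero on a dense open set, hence everywhere. Let $D$ be an irreducible component of a fiber $\{h'=a\}$. Near a general point of $D$ we have $h'-a=s^e$, where $s$ is a holomorphic coordinate defining $D$. It follows that $\pi^*\eta\wedge ds=0$, so $\pi^*\eta$ vanishes on $D$. Every component of $h^{-1}(a)$ is dominated by such a $D$.
\end{proof}

By (1), if a subvariety is a finite union of subvarieties, then $\eta$ vanishes on it if and only if $\eta$ vanishes on each of them.

\subsection{Examples}\label{ss:ex}

\begin{ex}
Let $G=\mathrm{SL}(2,\C)$ act on $X=T^*\C^2=\C^2\oplus\C^2$. If $\lie{g}$ is identified with $S^2\C^2$ in such a way that $\lie{u}=\C e_1^2$, then $\mu(v,w)=vw$ up to a scalar. The general orbit is a hypersurface, so $X$ is coisotropic. The fiber $\mu^{-1}(e_1^2)$ is the curve $\{(ae_1,a^{-1}e_1);\ a\in\C^*\}$, which meets infinitely many $G$--orbits. Nevertheless $\Lambda_0$ is Lagrangian. It is the union of the three planes $\{v=0\}$, $\{w=0\}$ and $\C e_1\oplus\C e_1$.
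\end{ex}

\begin{ex}
Reductivity cannot be dropped. Let the additive group $\C^2$ act on $\mathbb{P}_2$ by translations and let $X=T^*\mathbb{P}_2$. Over the open orbit the fibers of the moment map are Lagrangian. The zero fiber contains all covectors based on the line at infinity. It has dimension $3$ and is not isotropic.
\end{ex}

\section{Borel level sets and adjoint orbits}

In this section we relate the sets $\Lambda_\lambda$ to the fibers of $\psi$, and we state the two results from \cite{CG} on which we rely.

\subsection{The product with the flag variety}

Put $M:=\mu^{-1}(\lie{b})$ and let $\tau\colon M\to\lie{t}$ be the $\lie{t}$--component of $\mu$. Then $\tau$ is $B$--invariant, its fibers are the sets $\Lambda_\lambda$, and $\chi\circ\tau=\psi|_M$.

The map $[g,x]\mapsto(g\cdot x,gB)$ identifies $G\times_BX$ with $X\times(G/B)$. Since $G/B$ is complete, $G\times_BC\to X$ is proper for every closed $B$--stable $C\subset X$. In particular $G\cdot C$ is closed.

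\begin{lem}\label{L:sweep}
\begin{enumerate}
\item Each irreducible component of $\psi^{-1}(\chi(\lambda))$ is of the form $G\cdot C$ for an irreducible component $C$ of $\Lambda_\lambda$.
\item Each irreducible closed $G$--stable subvariety $N\subset X$ is of the form $G\cdot N'$ for an irreducible component $N'$ of $N\cap M$.
\end{enumerate}
\end{lem}

\begin{proof}
By \eqref{e:chi} we have $\psi^{-1}(\chi(\lambda))=G\cdot\Lambda_\lambda$ and $N=G\cdot(N\cap M)$. The components of $\Lambda_\lambda$ and of $N\cap M$ are closed and $B$--stable, so their $G$--saturations are closed and irreducible.
\end{proof}

\subsection{Adjoint orbits}

Each adjoint orbit $O\subset\lie{g}$ carries the Kirillov--Kostant form $\omega_O$, for which the inclusion into $\lie{g}$ is a moment map.

\begin{prop}[{\cite[Theorems 1.5.7 and 3.3.7]{CG}}]\label{P:CG}
Let $\lambda\in\lie{t}$.
\begin{enumerate}
\item For every Hamiltonian $G$--variety, $\Lambda_\lambda$ is empty or coisotropic.
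\item For every adjoint orbit $O$, the set $O\cap(\lambda+\lie{u})$ is empty or Lagrangian in $O$.
\end{enumerate}
\end{prop}

The first theorem cited asserts that for a Hamiltonian action of a solvable algebraic group the preimage of a coadjoint orbit is empty or coisotropic. We have applied it to $B$ and the fixed point $\lambda\in\lie{b}^*$.

\begin{cor}\label{C:cois}
Every irreducible component $F$ of a fiber of $\psi$ is coisotropic.
\end{cor}

\begin{proof}
Write $F=G\cdot C$ as in Lemma~\ref{L:sweep}. The smooth locus of $F$ is $G$--stable, so it contains a general point $x$ of $C$. The space $T_xF$ contains the coisotropic space $T_xC$ and is therefore coisotropic. The $G$--translates of such points are dense in $F$.
\end{proof}

\section{The fibers of the invariant moment map}

The aim of this section is Proposition~\ref{P3}. We first show that on an \'etale cover of an open subset of $X$ the map $\psi$ is induced by the moment map of a torus. We then use eigenfunctions of this torus to bound the codimension of an arbitrary fiber from below.

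\subsection{Generic elements}

\begin{defn}
A point $x\in X$ is \emph{generic} if both $\dim G\cdot x$ and $\dim G\cdot\mu(x)$ take their largest values at $x$. The generic points form a dense open $G$--stable subset $X_{\gen}$.
\end{defn}

Put $r:=\dim\ol{\psi(X)}$, and put $2m:=\dim G\cdot\mu(x)$ for generic $x$.

\begin{lem}\label{L:gen}
At each $x\in X_{\gen}$ the rank of $\omega$ on $\ker d\mu_x$ is $2c$, and
\begin{equation}\label{e:ncmr}
n=c+m+r.
\end{equation}
\end{lem}

\begin{proof}
The fibers of $\chi$ are finite unions of orbits, so $\dim\ol{\mu(X)}=2m+r$. This is the maximal rank of $d\mu$, hence the dimension of $G\cdot x$. Thus $\ker d\mu_x=(\lie{g}\cdot x)^\perp$ has dimension $2n-2m-r$. The kernel of $\omega$ on this space is $\lie{g}\cdot x\cap\ker d\mu_x$, which has dimension $\dim G\cdot x-\dim G\cdot\mu(x)=r$.
\end{proof}

\subsection{The torus action on the cross-section}\label{ss:torus}

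The next lemma is an algebraic form of the cross-section construction of Guillemin and Sternberg (\cite{GS}; see also \cite{Kn94} and \cite{Lo}). We keep the symbols $\omega$, $\Pi$, $\mu$ and $\psi$ for their pull-backs under \'etale maps.

\begin{lem}\label{L:torus}
There are an irreducible variety $\wh{X}$, an \'etale map $\wh{X}\to X$, a morphism $\sigma\colon\wh{X}\to\lie{t}$ with $\chi\circ\sigma=\psi$, generators $\sigma_1,\dotsc,\sigma_r$ of the algebra $\sigma^*\C[\lie{t}]$, and non-zero rational functions $y_1,\dotsc,y_r$ on $\wh{X}$ such that
\begin{equation}\label{e:dual}
\Pi(d\sigma_i,d\log y_j)=\delta_{ij}.
\end{equation}
\end{lem}

\begin{proof}
Choose $x_0\in X$ such that the centralizer $L$ of the semisimple part of $\mu(x_0)$ has the least possible dimension. After translating $x_0$ we may assume that this semisimple part lies in $\lie{t}$. Let $Z\subset T$ be the connected center of the Levi subgroup $L$. Let $\lie{l}^\circ$ be the set of $\xi\in\lie{l}$ for which $\ad\xi$ is invertible on $\lie{g}/\lie{l}$; it contains $\mu(x_0)$.

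The map $G\times_L\lie{l}^\circ\to\lie{g}$ has bijective differential everywhere. By base change, $G\times_L\mu^{-1}(\lie{l}^\circ)\to X$ is \'etale. Let $\wh{X}=G\times_LS$ be a connected component of its source.

For $s\in S$ the centralizer in $\lie{g}$ of the semisimple part of $\mu(s)$ is contained in $\lie{l}$. By minimality it equals $\lie{l}$. So this semisimple part lies in $\lie{z}$, and it is the orthogonal projection of $\mu(s)$ to $\lie{z}$. We denote it by $\sigma[g,s]$. This defines a $G$--invariant morphism $\sigma$ with $\chi\circ\sigma=\psi$.

The torus $Z$ acts on $\wh{X}$ by $z*[g,s]:=[g,z\cdot s]$, and this action commutes with $G$. We claim that the vector field $\zeta^*$ induced by $\zeta\in\lie{z}$ satisfies
\begin{equation}\label{e:ham}
\omega(\zeta^*,\cdot)=d\langle\sigma,\zeta\rangle.
\end{equation}
By invariance it suffices to check this at $[e,s]$, where the left hand side is $d\langle\mu,\zeta\rangle$. On $T_sS$ the two sides agree by the definition of $\sigma$. On $\lie{g}\cdot s$ both vanish, since $\langle[\eta,\mu(s)],\zeta\rangle=\langle\eta,[\mu(s),\zeta]\rangle=0$ for $\eta\in\lie{g}$.

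Let $Z_0$ be the kernel of this action and put $A:=Z/Z_0$. Since the torus $A$ acts effectively, a dense open subset of $\wh{X}$ is equivariantly isomorphic to the product of $A$ with a variety on which $A$ acts trivially. A basis of characters of $A$ therefore yields rational functions $y_j$ and elements $\zeta_i\in\lie{z}$, $1\leq i,j\leq\dim A$, with $\zeta_i^*y_j=\delta_{ij}y_j$. Put $\sigma_i:=\langle\sigma,\zeta_i\rangle$. Then \eqref{e:dual} follows from \eqref{e:ham}, and it shows that the $\sigma_i$ are algebraically independent. By \eqref{e:ham} the function $\langle\sigma,\zeta\rangle$ is constant for $\zeta\in\lie{z}_0$, so the $\sigma_i$ generate $\sigma^*\C[\lie{t}]$. As $\lie{t}\to\lie{c}$ is finite, we get $\dim A=r$.
\end{proof}

\subsection{Logarithmic forms}

Let $R$ be the local ring of a prime divisor on a normal variety of dimension $d$ with function field $K$. We write $\Omega(R)$ for the $R$--submodule of $\Omega^1_{K/\C}$ generated by all $d\log f$ with $f\in K^*$. Let $t$ be a uniformizer and let $z_2,\dotsc,z_d\in R$ lift a transcendence basis of the residue field. Then $dt,dz_2,\dotsc,dz_d$ is a basis of $\Omega^1_{R/\C}$, and consequently $d\log t,dz_2,\dotsc,dz_d$ is a basis of $\Omega(R)$.

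\begin{lem}\label{L:log}
Let $\wh{K}$ be a finite extension of $K$, and let $\wh{R}$ be the local ring of a prime divisor lying over the given one on the normalization in $\wh{K}$. Then every $R$--basis of $\Omega(R)$ is an $\wh{R}$--basis of $\Omega(\wh{R})$.
\end{lem}

\begin{proof}
Write $t=\varepsilon s^e$ with a unit $\varepsilon$ and a uniformizer $s$ of $\wh{R}$. The residue field extension is finite, so $d\log s,dz_2,\dotsc,dz_d$ is a basis of $\Omega(\wh{R})$. In this basis the coefficient of $d\log s$ in $d\log t=e\,d\log s+d\varepsilon/\varepsilon$ is congruent to $e$ modulo $s$. Hence it is a unit.
\end{proof}

\subsection{Equidimensionality}

\begin{proof}[Proof of Proposition~\ref{P3}]
Let $F$ be an irreducible component of a fiber of $\psi$ and let $k$ be its codimension. We have $k\leq r$, and we must show that $r\leq k$. If $k=0$, then $\psi$ is constant and $r=0$. So let $k\geq1$.

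At a smooth point of $F$ choose local parameters $u_1,\dotsc,u_k,w_{k+1},\dotsc,w_{2n}$ on $X$ such that the $u_i$ generate the ideal of $F$. Let $R\subset K:=\C(X)$ be the valuation ring of the order of vanishing along $F$. It is the local ring of the exceptional divisor of the blow-up, and $t:=u_1$ is a uniformizer. The quotients $u_i/u_1$ are units, so the forms $d\log u_i$ and $dw_j$ are a basis of $\Omega(R)$.

By Corollary~\ref{C:cois} the functions $\Pi(du_i,du_j)$ vanish on $F$. Therefore
\[
\Pi(d\log u_i,d\log u_j)\in t^{-1}R,\qquad
\Pi(d\log u_i,dw_j)\in t^{-1}R,\qquad
\Pi(dw_i,dw_j)\in R.
\]
Thus $t\Pi$ induces a skew-symmetric form $\ol{\Pi}$ on the vector space $\ol{\Omega}:=\Omega(R)/t\Omega(R)$. The $dw_j$ span an isotropic subspace of codimension $k$, so $\ol{\Pi}$ has rank at most $2k$.

Let $E$ be the intersection of $\Omega(R)$ with the $K$--span of the forms $df$, $f\in\psi^*\C[\lie{c}]$. This is a saturated submodule of rank $r$. Its image $\ol{E}\subset\ol{\Omega}$ has dimension $r$, and it is isotropic by \eqref{e:comm}. We claim that
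\begin{equation}\label{e:claim}
\ol{E}\cap\ker\ol{\Pi}=0.
\end{equation}
Granting this, $\ol{E}$ embeds as an isotropic subspace into the symplectic space $\ol{\Omega}/\ker\ol{\Pi}$ of dimension at most $2k$, and $r\leq k$ follows.

To prove \eqref{e:claim}, take $\wh{K}:=\C(\wh{X})$ from Lemma~\ref{L:torus} and $\wh{R}$ as in Lemma~\ref{L:log}, with maximal ideal $\wh{\lie{m}}$. The $\sigma_i$ are integral over $\psi^*\C[\lie{c}]$, so they lie in $\wh{R}$. Since $\psi$ is constant on $F$, their residues are algebraic over $\C$. Hence $\sigma_i-a_i\in\wh{\lie{m}}$ for suitable $a_i\in\C$, and
\begin{equation}\label{e:small}
d\sigma_i=(\sigma_i-a_i)\,d\log(\sigma_i-a_i)\in\wh{\lie{m}}\,\Omega(\wh{R}).
\end{equation}
Now let $\alpha\in E$ represent an element of $\ker\ol{\Pi}$. Then $t\Pi(\alpha,\Omega(R))\subset tR$, that is, $\Pi(\alpha,\Omega(R))\subset R$. Lemma~\ref{L:log} gives $\Pi(\alpha,\Omega(\wh{R}))\subset\wh{R}$. Because $\psi=\chi\circ\sigma$, we can write $\alpha=\sum_ib_i\,d\sigma_i$ with $b_i\in\wh{K}$. By \eqref{e:dual},
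\[
b_j=\Pi(\alpha,d\log y_j)\in\wh{R}.
\]
Together with \eqref{e:small} this shows $\alpha\in\wh{\lie{m}}\,\Omega(\wh{R})$. By Lemma~\ref{L:log} the coordinates of $\alpha$ in a basis of $\Omega(R)$ lie in $\wh{\lie{m}}\cap R=tR$. So $\alpha$ represents zero, as claimed.
\end{proof}

We will use the proposition through the following consequence.

\begin{cor}\label{C:curve}
Each fiber of $\psi$ is covered by finitely many irreducible closed $G$--stable subvarieties $N\subset X$ which meet $X_{\gen}$ and satisfy $\dim\ol{\psi(N)}\leq1$.
\end{cor}

\begin{proof}
If $r\leq1$, take $N=X$. Otherwise let $p\in V:=\ol{\psi(X)}$. There is a proper closed subset $V_1\subset V$ such that the fibers of $X\setminus X_{\gen}$ over $V\setminus V_1$ have dimension less than $2n-r$. By prime avoidance we can successively choose $r-1$ regular functions on $V$ vanishing at $p$ whose common zero set $\Gamma$ has dimension one and meets $V_1$ in a finite set.

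Each irreducible component $N$ of $\psi^{-1}(\Gamma)$ is $G$--stable and has dimension at least $2n-r+1$. By Proposition~\ref{P3} it is not contained in a fiber, so $\psi(N)$ contains a point outside $V_1$. The fiber of $N$ over that point has dimension at least $2n-r$, and therefore it meets $X_{\gen}$.
\end{proof}

\section{Proof of the main theorems}

The first subsection translates between the fibers of $\mu$ and the sets $\Lambda_\lambda$. In the second we use this translation in both directions, with a passage to the limit in between. The dimension statements are derived in the third.

\subsection{The shifting technique}

Let $O$ be an adjoint orbit. The product $X\times O$ is a Hamiltonian $G$--variety for the form $\wt{\omega}:=\omega-\omega_O$ and the shifted moment map $\wt{\mu}(x,\xi):=\mu(x)-\xi$. We identify $\wt{\mu}^{-1}(0)$ with $\mu^{-1}(O)$.

\begin{lem}\label{L:shift}
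Let $Y\subset\wt{\mu}^{-1}(0)$ be a $G$--stable subvariety, let $D\subset Y$ be a subvariety with $G\cdot D=Y$, and let $k\geq1$. Then $\wt{\omega}^k$ vanishes on $D$ if and only if it vanishes on $Y$.
\end{lem}

\begin{proof}
One direction is contained in Lemma~\ref{L:forms}. For the other, let $D'$ be the smooth locus of $D$ and let $a\colon G\times D'\to X\times O$ be the action map. Since $\wt{\mu}\circ a=0$, the tangent spaces of the $G$--orbits are $\wt{\omega}$--orthogonal to the image of $da$. As $\wt{\omega}$ is invariant, $a^*\wt{\omega}$ is the pull-back of $\wt{\omega}|_{D'}$ under the projection to $D'$. The image of $a$ is dense in $Y$, so the claim follows from generic smoothness.
\end{proof}

\begin{prop}\label{P:shift}
Let $C\subset\Lambda_\lambda$ be closed and $B$--stable, and let $k\geq1$. Then $\omega^k$ vanishes on $C$ if and only if it vanishes on $(G\cdot C)\cap\mu^{-1}(\xi)$ for every $\xi\in\lie{g}$.
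\end{prop}

\begin{proof}
The set $C$ is the union of the subvarieties $C_O:=C\cap\mu^{-1}(O)$, where $O$ runs through the finitely many orbits meeting $\mu(C)$. Fix such an orbit and a point $\xi\in O$. Put $Y:=(G\cdot C)\cap\mu^{-1}(O)$ and $Y_\xi:=Y\cap\mu^{-1}(\xi)$. Then $G\cdot C_O=Y=G\cdot Y_\xi$. By Lemma~\ref{L:shift}, $\wt{\omega}^k$ vanishes on $C_O$ if and only if it vanishes on $Y_\xi$.

On both of these sets $\wt{\omega}$ agrees with $\omega$. For $Y_\xi$ this holds because $\mu$ is constant there. For $C_O$ it follows from Lemma~\ref{L:forms}, because $\mu$ maps $C_O$ into $O\cap(\lambda+\lie{u})$, on which $\omega_O$ vanishes by Proposition~\ref{P:CG}.
\end{proof}

\subsection{From generic to special fibers}\label{ss:limit}

\begin{proof}[Proof of Theorem~\ref{T2}\,(1)]
By Lemma~\ref{L:gen} the form $\omega^{c+1}$ vanishes on the fibers of $\mu|_{X_{\gen}}$. Applying Proposition~\ref{P:shift} to the Hamiltonian variety $X_{\gen}$, we find that
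\begin{equation}\label{e:genvan}
\text{$\omega^{c+1}$ vanishes on $\Lambda_\lambda\cap X_{\gen}$ for all $\lambda\in\lie{t}$.}
\end{equation}

Let $\xi\in\mu(X)$. Cover $\psi^{-1}(\chi(\xi))$ as in Corollary~\ref{C:curve} and let $N$ be a member of the cover. By Lemma~\ref{L:sweep} we have $N=G\cdot N'$ with $N'\subset M$ irreducible, closed and $B$--stable. Since $N$ meets $X_{\gen}$, so does $N'$.

The closure of $\tau(N')$ is a point or an irreducible curve. Choose a linear function $\ell$ on $\lie{t}$ which has finite fibers on it, and put $h:=\ell\circ\tau|_{N'}$. Each fiber of $h$ is a finite disjoint union of sets $N'\cap\Lambda_\lambda$. By \eqref{e:genvan}, $\omega^{c+1}$ vanishes on the fibers of $h$ in $N'\cap X_{\gen}$. Lemma~\ref{L:forms} now shows that it vanishes on $N'\cap\Lambda_\lambda$ for every $\lambda$.

By Proposition~\ref{P:shift}, $\omega^{c+1}$ vanishes on $\bigl(G\cdot(N'\cap\Lambda_\lambda)\bigr)\cap\mu^{-1}(\xi)$. The union of these sets over the finitely many $\lambda$ with $\chi(\lambda)=\chi(\xi)$ is $N\cap\mu^{-1}(\xi)$. Letting $N$ vary, we see that $\omega^{c+1}$ vanishes on $\mu^{-1}(\xi)$. Finally, Proposition~\ref{P:shift} with $C=\Lambda_\lambda$ shows that it vanishes on every $\Lambda_\lambda$.
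\end{proof}

\subsection{The dimension of $\Lambda_\lambda$}

\begin{proof}[Proof of Theorem~\ref{T2}\,(2) and (3)]
Part (1) and \eqref{e:dim} give $\dim\Lambda_\lambda\leq n+c$. For the opposite inequality consider the proper map
\[
q\colon G\times_BM\to X\times_{\lie{c}}\lie{t},\qquad[g,z]\mapsto\bigl(g\cdot z,\tau(z)\bigr).
\]
Its fiber over $(z,\lambda')$ is isomorphic to a fiber of $G\times_B\bigl(O\cap(\lambda'+\lie{u})\bigr)\to O$, where $O=G\cdot\mu(z)$. By \eqref{e:chi} and Proposition~\ref{P:CG} this fiber is non-empty of dimension
\begin{equation}\label{e:springer}
\dim G/B-\tfrac12\dim O\ \geq\ \dim G/B-m.
\end{equation}

Let $x\in\Lambda_\lambda$ and let $X'$ be an irreducible component of $X\times_{\lie{c}}\lie{t}$ through $(x,\lambda)$. As $\lie{t}\to\lie{c}$ is finite and flat, $X'$ is finite and surjective over $X$. Hence $\dim X'=2n$, and the image of $X'$ in $\lie{t}$ has dimension $r$. By \eqref{e:springer} some irreducible component $P$ of $q^{-1}(X')$ dominates $X'$ and has dimension at least $2n+\dim G/B-m$. Since $q$ is proper, $q(P)=X'$. Therefore the fiber of $P\to\lie{t}$ over $\lambda$ is non-empty, and so it has dimension at least $\dim P-r$. It is contained in $G\times_B\Lambda_\lambda$. With \eqref{e:ncmr} we obtain $\dim\Lambda_\lambda\geq2n-m-r=n+c$, which proves (2).

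For (3) choose $\lambda$ such that $O:=G\cdot\xi$ meets $\lambda+\lie{u}$. All fibers of $\mu$ over $O$ are isomorphic. Thus the subvariety $\mu^{-1}\bigl(O\cap(\lambda+\lie{u})\bigr)$ of $\Lambda_\lambda$ has dimension $\dim\mu^{-1}(\xi)+\frac12\dim O$, and (3) follows from (2).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T1}]
Condition (1) means that $c=0$, so it implies (2) by Theorem~\ref{T2}. If (2) holds, then $\Lambda_\lambda$ is isotropic by Proposition~\ref{P:shift} and coisotropic by Proposition~\ref{P:CG}, which gives (3). Condition (3) implies (4) because $X=G\cdot M$. If (4) holds, then $n+c=n$ by Theorem~\ref{T2}\,(2), and (1) follows.
\end{proof}

Hyperspherical varieties are coisotropic by definition, and $\lie{u}=\lie{b}^\perp$. So we have proved the Lagrangian conjecture of \cite{FGT}.

\begin{cor}
If $X$ is a hyperspherical $G$--variety, then $\mu^{-1}(\lie{b}^\perp)$ is Lagrangian.
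\end{cor}

\begin{cor}
Let $X$ have corank $2c$. Then each of the following has corank at most $2c$.
\begin{enumerate}
\item A smooth irreducible $G$--stable symplectic subvariety of $X$.
\item A connected component of the fixed point set $X^H$ of a reductive subgroup $H\subset G$, with the action of the connected centralizer of $H$.
\end{enumerate}
\end{cor}

\begin{proof}
In both cases the moment map is the restriction of $\mu$; in (2) this holds because $\mu(X^H)\subset\lie{g}^H$. So $\omega^{c+1}$ vanishes on its fibers by Theorem~\ref{T2} and Lemma~\ref{L:forms}.
\end{proof}

\section{Applications}

\subsection{The irreducible components of $\Lambda_0$}\label{ss:comp}

Once $\Lambda_0$ is known to have pure dimension, Steinberg's method of counting components (\cite{St}) applies to it. For a nilpotent element $e\in\lie{g}$ let $\mathcal{B}_e\subset G/B$ be its Springer fiber and let $A(e)$ be the component group of $G_e$. Let $I(e)$ be the set of irreducible components of $\mu^{-1}(e)$ of dimension $n-\frac12\dim G\cdot e$.

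\begin{prop}
If $X$ is coisotropic, then there is a natural bijection
\[
\Irr\Lambda_0\ \cong\ \bigsqcup_e\ \bigl(I(e)\times\Irr\mathcal{B}_e\bigr)/A(e),
\]
where $e$ runs through representatives of the nilpotent orbits.
\end{prop}

\begin{proof}
The components of $\Lambda_0$ correspond to those of $G\times_B\Lambda_0$, and by Theorem~\ref{T1} the latter all have dimension $n+\dim G/B$. This variety is the disjoint union of the finitely many subvarieties $G\times_{G_e}\bigl(\mu^{-1}(e)\times\mathcal{B}_e\bigr)$. The components of such a piece correspond to the $A(e)$--orbits in $\Irr\mu^{-1}(e)\times\Irr\mathcal{B}_e$. By Proposition~\ref{P:CG}, $\mathcal{B}_e$ has pure dimension $\dim G/B-\frac12\dim G\cdot e$. So a component of the piece has dimension $n+\dim G/B$ exactly when its first factor belongs to $I(e)$.
\end{proof}

\begin{ex}
In the first example of Section~\ref{ss:ex} the zero orbit contributes the planes $\{v=0\}$ and $\{w=0\}$, and the regular nilpotent orbit contributes the third plane.
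\end{ex}

\subsection{Families of Hamiltonian varieties}

Semicontinuity alone would allow the general orbit to become smaller on a special member of a family. For Hamiltonian varieties this does not happen.

\begin{thm}\label{T:fam}
Let $f\colon\mathcal{X}\to\Delta$ be a smooth surjective morphism with irreducible fibers onto a smooth irreducible curve. Suppose that $G$ acts on $\mathcal{X}$ preserving the fibers, and that a relative $2$--form $\omega$ and a morphism $\mu\colon\mathcal{X}\to\lie{g}$ make each fiber a Hamiltonian $G$--variety. Then all fibers have the same invariants $c$, $m$ and $r$. In particular, if one fiber is coisotropic, then all are.
\end{thm}

\begin{proof}
We may assume that $\Delta$ is affine. Define $\mathcal{X}_{\gen}$ as before and let $c,m,r$ be the common invariants of the fibers which meet it. Let $X_0$ be any fiber, with invariants $c_0,m_0,r_0$. Clearly $m_0\leq m$. The closure of the image of $\Psi:=(\psi,f)\colon\mathcal{X}\to\lie{c}\times\Delta$ is irreducible of dimension $r+1$ and dominates $\Delta$, so $r_0\leq r$. By \eqref{e:ncmr} it suffices to prove $c_0\leq c$.

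We first show that $r_0=r$. The relative form defines a bivector $\Pi$ on $\mathcal{X}$ which is tangent to the fibers of $f$. Carry out the construction of Section~\ref{ss:torus} on $\mathcal{X}$. Then \eqref{e:ham} holds along the fibers, and we obtain functions $\sigma_i$ and $y_j$, $1\leq i,j\leq\dim A$, which satisfy \eqref{e:dual}. For $\zeta\in\lie{z}_0$ the function $\langle\sigma,\zeta\rangle$ is locally constant on each fiber, so $\dim A\geq r$.

Let $R$ be the local ring of the divisor $X_0$. It has a uniformizer $t$ pulled back from $\Delta$, and $\Pi(d\log t,\cdot)=0$. Hence $\Pi$ is $R$--valued on $\Omega(R)$, and by Lemma~\ref{L:log} it is $\wh{R}$--valued on $\Omega(\wh{R})$. The $\sigma_i$ lie in $\wh{R}$, since they are integral over $\psi^*\C[\lie{c}]$. Suppose that their residues are annihilated by a non-zero polynomial $Q$, chosen of least degree. Then $g:=Q(\sigma_1,\sigma_2,\dotsc)$ is a non-zero element of $\wh{\lie{m}}$, and
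\[
(\partial_jQ)(\sigma_1,\sigma_2,\dotsc)=\Pi(dg,d\log y_j)=g\,\Pi(d\log g,d\log y_j)\in\wh{\lie{m}}
\]
for all $j$. This contradicts the choice of $Q$. So the residues are algebraically independent. They are integral over the restriction of $\psi^*\C[\lie{c}]$ to $X_0$, whence $r_0\geq\dim A\geq r$.

Since $X_0$ was arbitrary, Proposition~\ref{P3} shows that all non-empty fibers of $\Psi$ have codimension $r+1$ in $\mathcal{X}$. This is all that the proof of Corollary~\ref{C:curve} requires, so that corollary holds for $\Psi$. We now repeat the argument of Section~\ref{ss:limit} with $\Psi$ and $(\tau,f)$ in place of $\psi$ and $\tau$. Proposition~\ref{P:shift} is applied in the individual fibers of $f$. For $\ell$ we take a regular function on $\lie{t}\times\Delta$ with finite fibers on the closure of $(\tau,f)(N')$. Lemma~\ref{L:forms} is a local statement and is applied to local lifts of $\omega$ to absolute $2$--forms; the choice of lift is irrelevant because $f$ is locally constant on the fibers of $h$. We conclude that $\omega^{c+1}$ vanishes on the fibers of $\mu|_{X_0}$. Hence $c_0\leq c$.
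\end{proof}

\end{document}
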